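\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Hp}{{\mathbb H}}
\newcommand{\tef}{transcendental entire function}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Baker's conjecture: a short proof]{A short proof of Baker's conjecture for functions with real zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicks, Rippon and Stallard proved that a real {\tef} of order less than~$1$ with only real zeros has no orbits of unbounded wandering domains, and deduced Baker's conjecture for real functions with real zeros. We give a short, elementary proof of their theorem. The main step is a pointwise estimate, obtained from the law of sines, which locates the argument of the function wherever its modulus is small. Together with one length--area inequality, this replaces all the minimum modulus theory in the original proof.
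\end{abstract}

\maketitle

\section{Introduction}

The \emph{Fatou set} $F(f)$ of a {\tef} $f$ is the largest open set on which the iterates $f^n$ form a normal family; see \cite{Ber} for background. Given a component $U$ of $F(f)$, we write $U_n$ for the component that contains $f^n(U)$. If $U_0,U_1,\ldots$ are distinct, then $U$ is a \emph{wandering domain}, and if they are also all unbounded, then they form an \emph{orbit of unbounded wandering domains}.

A conjecture originating in Baker's paper \cite{B81} asserts that every component of $F(f)$ is bounded when $f$ has order less than $1/2$, or order $1/2$ and minimal type. Zheng \cite{Z} dealt with periodic and preperiodic components. For wandering domains there are many partial results, surveyed in \cite{H}, most of which assume that $f$ grows regularly. The general case is still open; see \cite{BC}.

Rippon and Stallard \cite{RS} found that regularity of growth can be exchanged for information about the zeros. They treated functions of order less than $1/2$ that have only negative zeros and are \emph{real}, meaning that $f(\R)\subset\R$, by showing that the images of a long curve either remain long or wind round~$0$. Nicks, Rippon and Stallard \cite[Theorem~1.1]{NRS} developed this method to obtain the following theorem, from which they deduced the conjecture for all real functions with only real zeros.

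\begin{theorem}\label{main}
A real {\tef} of order less than~$1$, all of whose zeros are real, has no orbits of unbounded wandering domains.
\end{theorem}

Evdoridou, Gl\"ucksam and Pardo-Sim\'on \cite{EGP} have since constructed functions of every order in $(1/2,1)$ with an unbounded wandering domain, leaving open whether the whole orbit can consist of unbounded domains.

The proof in \cite{NRS}, which is the only one that we know of, rests on two winding theorems. These require extremal length, an estimate of Beurling and several of its consequences, minimum modulus estimates of Cartwright type, a theorem on the distribution of zeros, and a distortion lemma for quadrilaterals. Here we prove Theorem~\ref{main} directly from the product formula for~$f$. Apart from textbook function theory, we quote only Baker's theorem that unbounded Fatou components are simply connected.

The new step is Lemma~\ref{trap}. It shows that, at a distant point $z$ of the first quadrant where $|f(z)|$ is at most a fixed power of $|z|$, the argument of $f(z)$ lies between two multiples of $\pi$ that are determined by counting positive zeros. Applying this at three points of a curve is enough to force the image of the curve to meet both halves of the real axis.

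\medskip
\noindent{\it Remarks}\\
1. The overall strategy is that of \cite{RS} and \cite{NRS}. From \cite{NRS} we also take the use of symmetry to confine the components $U_n$, the idea of allowing a summable loss in the stretching at each step, and the idea of exploiting the univalence of $\log f$ in the upper half-plane. In particular, Theorem~\ref{sharp} below is a variant of \cite[Theorem~2.1]{NRS}, with a direct proof that avoids Beurling's estimate. We do not recover the quantitative winding estimates of \cite{NRS}, which have other uses \cite{NRS2}.

\noindent 2. Our argument needs only that $U$ is unbounded and that each $U_n$, $n\ge1$, is simply connected and omits~$0$. So, like the original proof, it also excludes cycles of unbounded periodic components that omit~$0$.

\medskip
Section~2 states two estimates for $f$ on curves, Theorems~\ref{large} and~\ref{sharp}, and combines them into a stretching result, Theorem~\ref{stretch}. Theorem~\ref{main} follows in Section~3, and the two estimates are proved in Sections~4 and~5.

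\section{Stretching of image curves}

From now on, $f$ is a real {\tef} with only real zeros whose order
\[
\rho=\limsup_{r\to\infty}\frac{\log\log M(r)}{\log r},\qquad\text{where } M(r)=\max_{|z|=r}|f(z)|,
\]
is less than~$1$. Thus $f(\overline z)=\overline{f(z)}$ for all $z$. We put $\Hp=\{z:\Im z>0\}$, $C(r)=\{z:|z|=r\}$ and $\log^+t=\max\{\log t,0\}$. A \emph{curve} is a continuous image of a compact interval. We say that a set \emph{omits a half-axis} if it is disjoint from $[0,\infty)$ or disjoint from $(-\infty,0]$.

The first estimate says that $f$ cannot remain small along a long curve whose image omits a half-axis. This is where the condition $\rho<1$ is essential, as is shown by $e^{-z}$ on a horizontal half-line.

\begin{theorem}\label{large}
There are constants $\tau\in(0,1/4)$ and $R_0>1$ with the following property. If $R\ge R_0$, the curve $\gamma\subset\Hp$ meets $C(R^\tau)$ and $C(R)$, and $f(\gamma)$ omits a half-axis, then
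\[
\max_{z\in\gamma}|f(z)|>R^4.
\]
\end{theorem}

The second estimate compares the maximum of $|f|$ on such a curve with the maximum modulus, provided that $|f|\ge1$ on the curve.

\begin{theorem}\label{sharp}
Let $0<r_1<r_2$ and let $\gamma\subset\Hp$ be a curve that meets $C(r_1)$ and $C(r_2)$. Suppose that $f(\gamma)$ omits a half-axis and that $0\le\log|f|\le S$ on~$\gamma$. If
\[
\pi\le h\le S\quad\text{and}\quad h\log(r_2/r_1)>12\pi S,
\]
then $\log M(r_1)\le S+h$.
\end{theorem}

We measure the radial extent of a curve $\gamma$ by
\[
A(\gamma)=\min_{z\in\gamma}\log^+|z|\quad\text{and}\quad B(\gamma)=\max_{z\in\gamma}\log^+|z|.
\]
Together, the two estimates show that applying $f$ makes $B$ grow, while the ratio $A/B$ can increase only slightly.

\begin{theorem}\label{stretch}
Let $\tau$ be as in Theorem~\ref{large}. There is a constant $B_*>0$ with the following property. Let $\gamma\subset\C$ be a curve such that $f(\gamma)$ omits a half-axis, and write $A,B$ for $A(\gamma),B(\gamma)$ and $A',B'$ for $A(f(\gamma)),B(f(\gamma))$. If $B>B_*$ and $A<\tau B$, then
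\begin{equation}\label{step}
B'\ge4B\quad\text{and}\quad \frac{A'}{B'}\le\frac AB+\frac{12}{\sqrt B}.
\end{equation}
\end{theorem}

\begin{proof}
Take $B_*=\max\{1600,\ \log R_0,\ (\log^+M(1))^2\}$. We may assume that $\gamma\subset\Hp$. Indeed, by symmetry and compactness, the curve
\[
\{x+i(|y|+\eta):x+iy\in\gamma\}
\]
satisfies the hypotheses for small $\eta>0$, and its values of $A,B,A',B'$ tend to those of $\gamma$ as $\eta\to0$.

The curve $\gamma$ meets $C(r)$ whenever $e^A\le r\le e^B$, so Theorem~\ref{large} with $R=e^B$ gives $B'\ge4B$.

The second inequality in \eqref{step} is trivial if $A'=0$. Otherwise, we have $0<A'\le\log|f|\le B'$ on $\gamma$, and in particular $A'\le\log M(e^A)$. Put $s=1/\sqrt B$, so that $s<1/40$. Theorem~\ref{sharp} applies with
\[
r_1=e^{(1-s)B},\quad r_2=e^B,\quad S=B',\quad h=40sB',
\]
because $\pi\le h\le S$ and $h\log(r_2/r_1)=40S>12\pi S$. Hence
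\[
\log M(r_1)\le(1+40s)B'.
\]
By Hadamard's three circles theorem, $\log M(e^t)$ is a convex function of $t$. Since $0\le A<(1-s)B$, it follows that
\[
A'\le\log M(e^A)\le\frac{A}{(1-s)B}\,(1+40s)B'+\log^+M(1).
\]
Now $(1+40s)/(1-s)\le1+44s$, $A/B<1/4$ and $\log^+M(1)\le\sqrt B\le sB'$. Therefore $A'/B'\le A/B+11s+s$, which completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main}}

We need one result from iteration theory, due to Baker \cite{B75}.

\begin{lemma}\label{baker}
Every unbounded Fatou component of a {\tef} is simply connected.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $(U_n)_{n\ge0}$ is an orbit of unbounded wandering domains. At most one of them contains~$0$, so after discarding finitely many we may assume that none does. Each is simply connected, by Lemma~\ref{baker}.

We claim that each $U_n$ omits a half-axis. This is clear unless $U_n$ contains a point $x_0>0$. In that case $U_n$ is symmetric in $\R$, because $F(f)$ is. Let $L$ be the branch of the logarithm on $U_n$ that is real at $x_0$. Then $L(z)$ and $\overline{L(\overline z)}$ are branches that agree at $x_0$, so they agree throughout $U_n$. Thus $L$ is real on $U_n\cap\R$, and so $U_n$ is disjoint from $(-\infty,0]$. This proves the claim.

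Let $\gamma$ be a polygonal curve in $U_0$, and put $A_n=A(f^n(\gamma))$ and $B_n=B(f^n(\gamma))$. By joining a fixed point of $U_0$ to a sufficiently distant one, we can arrange that
\[
B_0>B_*\quad\text{and}\quad \frac{A_0}{B_0}+\frac{24}{\sqrt{B_0}}<\tau.
\]
Every $f^n(\gamma)$ omits a half-axis, so Theorem~\ref{stretch} gives, by induction,
\[
B_n\ge4^nB_0\quad\text{and}\quad \frac{A_n}{B_n}\le\frac{A_0}{B_0}+\frac{12}{\sqrt{B_0}}\sum_{k=0}^{n-1}2^{-k}<\tau,\quad\text{for }n\ge0.
\]
Consequently $B_n-A_n\ge\frac34B_n\to\infty$.

On the other hand, the claim shows that, with a suitable sign for each $n$, the principal argument $v_n=\arg(\pm f^n)$ is harmonic in $U_0$, with $|v_n|<\pi$. Choose $d>0$ so that the $d$-neighbourhood of $\gamma$ lies in $U_0$. By the Cauchy--Riemann equations and the gradient estimate for bounded harmonic functions,
\[
\bigl|\nabla\log|f^n|\bigr|=|\nabla v_n|\le 2\pi/d\quad\text{on }\gamma.
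\]
Hence $B_n-A_n\le(2\pi/d)\operatorname{length}(\gamma)$ for all $n$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{large}}

Fix $\alpha\in(\rho,1)$ and put $p=1/(1-\alpha)>1$. Since $\rho<1$, Hadamard's factorisation theorem (see \cite[Chapter~8]{T}) shows that $f$ has infinitely many zeros $a_1,a_2,\ldots$, listed with multiplicity, that $\sum_{a_j\ne0}|a_j|^{-\alpha}<\infty$, and that
\begin{equation}\label{prod}
f(z)=c\prod_{j}\ell_j(z),\qquad\text{where }
\ell_j(z)=\begin{cases}1-z/a_j,&a_j\ne0,\\ z,&a_j=0,\end{cases}
\end{equation}
and $c\in\R\setminus\{0\}$. Let $n(r)$ be the number of zeros in $[-r,r]$ and $\nu(r)$ the number in $(0,r]$.

All arguments below are principal values. For $z\in\Hp$, we have
\begin{equation}\label{args}
\arg\ell_j(z)=\begin{cases}\arg(z-a_j),&a_j\le0,\\ \arg(z-a_j)-\pi,&a_j>0.\end{cases}
\end{equation}
The locally uniformly convergent series
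\[
\theta(z)=\sum_j\arg\ell_j(z)
\]
defines a continuous argument of $f/c$ in $\Hp$. At points where $\theta$ equals two consecutive multiples of $\pi$, the values of $f$ are real and of opposite signs. So, for any curve $\gamma\subset\Hp$,
\begin{equation}\label{one}
\text{if $f(\gamma)$ omits a half-axis, then $\theta(\gamma)$ contains at most one multiple of $\pi$.}
\end{equation}

We begin with an elementary inequality for a single factor.

\begin{lemma}\label{sine}
If $z=re^{i\phi}$, where $r>0$ and $0<\phi<\pi$, and $a\in\R\setminus\{0\}$, then
\[
\log|1-z/a|\ge\cot\phi\,\arg(1-z/a).
\]
\end{lemma}

\begin{proof}
Write $1-z/a=\lambda e^{i\psi}$, where $\lambda>0$ and $|\psi|<\pi$. Multiplying by $e^{-i\phi}$ and taking imaginary parts gives the law of sines, $\lambda\sin(\phi-\psi)=\sin\phi$. In particular, $0<\phi-\psi<\pi$. Since $\log\sin$ is concave on $(0,\pi)$, with derivative $\cot$, we obtain
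\[
\log\lambda=\log\sin\phi-\log\sin(\phi-\psi)\ge\psi\cot\phi.\qedhere
\]
\end{proof}

Summing over the factors leads to the key estimate.

\begin{lemma}\label{trap}
For each $K>0$ there exists $r_0>1$ with the following property. If $z=re^{i\phi}$, where $r\ge r_0$ and $0<\phi\le\pi/2$, and $|f(z)|\le r^K$, then $\phi\ne\pi/2$ and
\begin{equation}\label{between}
-\pi\nu(r^p)<\theta(z)<-\pi\nu(r^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Throughout, $r$ is sufficiently large, independently of $\phi$.

Consider a zero with $|a_j|\le r^{1/2}$. Then $|\ell_j(z)|\ge r^{1/2}-1$, and also $\arg(z-a_j)\le2\phi$. The latter is clear if $a_j\le0$. If $a_j>0$, then $\arg(z-a_j)-\phi$ is the angle at $z$ in the triangle with vertices $0,a_j,z$, and this is at most the angle $\phi$ at~$0$ because $a_j\le|z-a_j|$. Since $0\le\phi\cot\phi\le1$, we deduce that
\[
\log|\ell_j(z)|-\cot\phi\,\arg(z-a_j)\ge\log(r^{1/2}-1)-2\ge\tfrac13\log r.
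\]
We add these inequalities to those given by Lemma~\ref{sine} for all the zeros with $|a_j|>r^{1/2}$. By \eqref{prod} and \eqref{args}, the result is
\[
\log|f(z)|\ge\log|c|+\tfrac13n(r^{1/2})\log r+\bigl(\theta(z)+\pi\nu(r^{1/2})\bigr)\cot\phi.
\]
As $n(r^{1/2})\to\infty$ and $|f(z)|\le r^K$, the last term must be negative. This shows that $\phi\ne\pi/2$ and proves the right-hand inequality in \eqref{between}.

For the left-hand inequality, write $z=x+iy$. By \eqref{args},
\[
\theta(z)+\pi\nu(r^p)=\sum_{a_j\le r^p}\arg(z-a_j)+\sum_{a_j>r^p}\arg\ell_j(z).
\]
Every term in the first sum is positive, and one of them is
\[
\arg(z-a_1)\ge\frac{y}{|z-a_1|}\ge\frac y{2r}.
\]
In the second sum we have $a_j>r^p\ge2r$ and $a_j^{1-\alpha}>r$, so
\[
|\arg\ell_j(z)|=\arctan\frac{y}{a_j-x}\le\frac{2y}{a_j}\le\frac{2y}{r}\,a_j^{-\alpha}.
\]
Hence, for large $r$,
\[
\theta(z)+\pi\nu(r^p)\ge\frac yr\Bigl(\frac12-2\sum_{a_j>r^p}a_j^{-\alpha}\Bigr)>0.\qedhere
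\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Put $\tau=1/(2p)^2$ and $K=4/\tau$. Take $r_0$ so that Lemma~\ref{trap} holds for both $f(z)$ and $f(-z)$, and let $R_0=r_0^{1/\tau}$.

Suppose that $\gamma$ satisfies the hypotheses but $|f|\le R^4$ on $\gamma$. Passing to a subcurve, we may assume that $R^\tau\le|z|\le R$ on $\gamma$, so that
\[
|z|\ge r_0\quad\text{and}\quad|f(z)|\le|z|^K,\quad\text{for }z\in\gamma.
\]
By Lemma~\ref{trap}, $\gamma$ does not meet the imaginary axis. We may therefore assume that it lies in the first quadrant; otherwise, we reflect it in the imaginary axis and replace $f(z)$ by $f(-z)$.

Choose $z_1,z_2,z_3\in\gamma$ with moduli $R^{1/(2p)^2}$, $R^{1/(2p)}$ and $R$, respectively. Then $|z_k|^p=|z_{k+1}|^{1/2}$ for $k=1,2$, so \eqref{between} gives
\[
\theta(z_3)<-\pi\nu(|z_2|^p)<\theta(z_2)<-\pi\nu(|z_1|^p)<\theta(z_1).
\]
Thus the interval $\theta(\gamma)$ contains two distinct multiples of $\pi$, contrary to \eqref{one}.
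\end{proof}

\section{Proof of Theorem~\ref{sharp}}

With $\theta$ as in Section~4, the function $g=\log|f|+i\theta$ is analytic in $\Hp$. The following well-known fact is an instance of the Noshiro--Warschawski theorem \cite{D}; it also appears in \cite[Lemma~5.4]{NRS}.

\begin{lemma}\label{univ}
The function $g$ is univalent in $\Hp$.
\end{lemma}

\begin{proof}
By \eqref{prod}, $g'(z)=\sum_j1/(z-a_j)$, which has negative imaginary part in $\Hp$. For distinct $z,w\in\Hp$, the quotient $(g(z)-g(w))/(z-w)$ is the mean of $g'$ over the segment $[w,z]$, so it is not zero.
\end{proof}

We finish with the classical length--area method, in the form familiar from Wolff's lemma; see \cite[Chapter~2]{P}.

\begin{proof}[Proof of Theorem~\ref{sharp}]
By \eqref{one}, the interval $\theta(\gamma)$ has length less than $2\pi$. So $g(\gamma)$ lies in a closed rectangle $P=[0,S]\times[t,t+2\pi]$, for some $t\in\R$. Let
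\[
Q=(-h,S+h)\times(t-h,t+2\pi+h).
\]
Since $\pi\le h\le S$, the area of $Q$ is $(S+2h)(2\pi+2h)\le12Sh$.

Suppose that $\log M(r_1)>S+h$, and let $r_1<r<r_2$. The semicircle $C(r)\cap\Hp$ meets $\gamma$. By symmetry and the maximum principle, it also contains a point where $\log|f|>S+h$. Its image under $g$ therefore meets $P$ and leaves $Q$, and so has length at least $h$ inside $Q$. Putting $E_r=\{\phi\in(0,\pi):g(re^{i\phi})\in Q\}$ and using the Cauchy--Schwarz inequality, we obtain
\[
h^2\le\Bigl(\int_{E_r}|g'(re^{i\phi})|\,r\,d\phi\Bigr)^2\le\pi r\int_{E_r}|g'(re^{i\phi})|^2\,r\,d\phi.
\]
We divide by $r$ and integrate over $(r_1,r_2)$. By Lemma~\ref{univ}, this gives
\[
h^2\log(r_2/r_1)\le\pi\operatorname{area}(Q)\le12\pi Sh,
\]
which contradicts the hypothesis that $h\log(r_2/r_1)>12\pi S$.
\end{proof}

\end{document}
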